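\documentclass[aps,prl,twocolumn]{revtex4-1}

\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Minimum optical trap-induced decoherence under arbitrary quantum control}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An optical trap dilutes the thermal decoherence of a massive mirror, but it also heats the mirror.
For cavity traps this heating has been calculated one design at a time, which leaves open how far nonclassical light, additional cavities or feedback can lower it.
Here, we derive a lower bound on the rethermalization rate that holds for arbitrary quantum control of the light, and show that passive cavities attain it in the limit of large detuning.
The minimum is set by the squared rigidity, the optical loss, the photon numbers and the frequency noise.
The known condition on the laser frequency noise is the special case in which all optical modes couple equally to the mirror.
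Two unequal couplings remove that condition, whereas no control removes the effect of loss.
This gives a closed formula for the largest number of coherent oscillations that optical dilution can provide.
\end{abstract}

\maketitle

{\it Introduction.}---
Radiation pressure can stiffen a pendulum without adding mechanical dissipation \cite{braginsky1999,corbitt2007,ni2012}.
This optical dilution is a leading route to the quantum regime for milligram mirrors \cite{michimura2020}.
Its price was measured by Matsumoto {\it et al.} \cite{matsumoto2016}, who followed the rethermalization of a trapped 5-mg mirror and traced the excess heating to the laser frequency noise $S_{\dot\phi}$.
They concluded that coherent oscillation at the trap frequency $\omega_{\rm eff}$ requires $S_{\dot\phi}(\omega_{\rm eff})<g_0^2/\omega_{\rm eff}$, where $g_0$ is the single-photon coupling.

Several quieter traps have been proposed.
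They use large detuning \cite{braginsky1999}, common-mode rejection \cite{corbitt2006}, feedback on the output power \cite{korth2013}, or quadratic coupling and coupled cavities \cite{chang2012,ma2014,page2016,dumont2022}.
Each analysis gives the noise of its own design and does not exclude a better one.
Recently, H\"upfl, Rotter and Stickler proved a general tradeoff between stiffness and decoherence for lossless objects in free space under coherent illumination \cite{hupfl2026}.
As they point out, it is evaded both by squeezed light and by structured optical environments.
Limits that cover such resources are known for a different task, the estimation of a signal with lossy light \cite{tsang2013,miao2019}, and have recently been extended to arbitrary control with correlated classical noise \cite{roda2026}.
They concern the error of an estimate, and a trap need not produce any measurement record.

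In this paper, we determine the minimum decoherence rate over all traps built on a given set of lossy cavity modes.
We find that adding a rigidity $k$ to a pendulum of mass $m$, dissipation rate $\gamma_1$ and temperature $T$ makes its phonon number grow, on average over many periods, at a rate of at least
\begin{equation}
\Gamma_{\rm min}=\frac{k_{\rm B}T\gamma_1}{\hbar\omega_{\rm eff}}+\frac{k^2S_0(\omega_{\rm eff})}{2\hbar m\omega_{\rm eff}},
\label{main}
\end{equation}
where
\begin{equation}
\frac{1}{S_0}=\bm G^{\sf T}C^{-1}\bm G,\qquad
C_{jl}(\omega)=\Sigma_{jl}(\omega)+\frac{\kappa_j}{2\bar N_j}\delta_{jl}.
\label{S0}
\end{equation}
Here $G_j$, $\kappa_j$ and $\bar N_j$ are the frequency shift per displacement, the amplitude loss rate and the photon number of mode $j$, and $\Sigma$ is the spectral matrix of the classical detuning noise.
The quantity $S_0$ has the form of the sensing limits of Refs.~\cite{tsang2013,miao2019,roda2026}.
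Our result is that every trap, whether or not it measures anything, turns this limit into heating, on top of the thermal and zero-point noise.
We also give the detunings at which a passive trap attains Eq.~(\ref{main}), and we show that the same rate limits the coherence length of the mirror.

{\it Trap model.}---
A pendulum of bare frequency $\omega_1$ is coupled to any number of optical modes with photon numbers $N_j=a_j^\dagger a_j$:
\begin{eqnarray}
H&=&\frac{p^2}{2m}+\frac{m\omega_1^2x^2}{2}-x\,[F_{\rm th}(t)+F_{\rm fb}(t)]\nonumber\\
&&+\hbar\sum_j[G_jx+\nu_j(t)]N_j+H_{\rm c}(t).
\label{H}
\end{eqnarray}
All spectra are two-sided unless stated otherwise, and the second moments used below are taken to be finite.
We make four assumptions.

(i) Mode $j$ decays at the amplitude rate $\kappa_j>0$ into a Markovian vacuum that the experimenter cannot access.
This rate counts absorption and scattering, but not the input and output couplers.

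(ii) The detuning noise $\bm\nu$ and the thermal force $F_{\rm th}$ are classical, stationary, zero-mean Gaussian processes, independent of each other and of the initial state.
Their spectra are $\Sigma(\omega)$, assumed bounded and continuous, and $S_{\rm th}=2m\gamma_1k_{\rm B}T$.
We omit the bare friction, as is appropriate for a cold mode in a hot bath at times much shorter than $1/\gamma_1$.

(iii) The controller $H_{\rm c}$ acts on the modes, on their ports and on any ancillary systems.
It does not contain $x$, $p$, $\bm\nu$ or $F_{\rm th}$, and is otherwise arbitrary.
It may supply squeezed or non-Gaussian light, nonlinear optics, measurements, coherent feedback or error correction.
The actuator force $F_{\rm fb}(t)$ is any function of the past measurement record.
Like the record itself, it commutes with all later operators of the mirror \cite{wiseman2010}.

(iv) The photon numbers obey $\langle N_j(t)\rangle\le\bar N_j$ \cite{comment}.
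We write $s_j=\kappa_j/(2\bar N_j)$.

In the frame that follows the laser phase $\phi$, frequency noise gives $\nu_j=-\dot\phi$ for every mode, so that $\Sigma_{jl}=S_{\dot\phi}$.
Coating noise and motion of the other mirrors also contribute to $\Sigma$.
A reference cavity is a mode with $G_j=0$.
If the laser is stabilized to a reference that is not listed among the modes, $\Sigma$ should contain only the residual noise.
A membrane-in-the-middle trap consists of two modes with $G_1=-G_2$ \cite{miao2009}, whose tunneling belongs to $H_{\rm c}$.

{\it Response of the pendulum.}---
Let $A$ be any Heisenberg operator of the mirror at time $\tau$, not necessarily Hermitian.
For $0\le t\le\tau$ we define
\begin{equation}
\chi(t)=\frac{i}{\hbar}\langle[A,x(t)]\rangle,\qquad
\rho_j(t)=-i\langle[A,N_j(t)]\rangle,
\label{kubo}
\end{equation}
and we set both to zero at other times.
The brackets include the average over the classical noise.
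By first-order perturbation theory, $\chi(t)$ is the mean response of $A$ to an impulse at time $t$, and $\rho_j(t)$ is its mean response to $\nu_j(t)$.

Whatever the controller does, the mirror obeys
\begin{equation}
m(\ddot x+\omega_1^2x)=F_{\rm th}+F_{\rm fb}-\hbar\sum_jG_jN_j .
\end{equation}
The first two forces commute with $A$.
Taking the commutator of $A$ with this equation therefore gives the exact sum rule
\begin{equation}
\sum_jG_j\rho_j(t)=m[\ddot\chi(t)+\omega_1^2\chi(t)]\equiv r(t)
\label{sumrule}
\end{equation}
for $0<t<\tau$.
A mirror that responds differently from the bare pendulum must thus be sensitive to the optical detunings.

{\it Fluctuations.}---
We now convert this sensitivity into noise.
We purify the initial state and include the ports, the loss vacua and the classical random variables in one vector $\Psi$.
Then $\langle U^\dagger V\rangle$ is the scalar product of $U\Psi$ and $V\Psi$.
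We project $A\Psi$ and $A^\dagger\Psi$ onto four mutually orthogonal subspaces.

The first is spanned by $x(0)\Psi$ and $p(0)\Psi$.
Let $V_0\ge0$ be the mean of the squared norms of the two projections onto it.

The second and third are spanned by the vectors $F_{\rm th}(t)\Psi$ and $\nu_j(t)\Psi$, respectively.
By (ii), they are orthogonal to each other and to the first.
Gaussian integration by parts \cite{novikov1965} gives
\begin{equation}
\langle\nu_j(t)A\rangle=\sum_l\int dt'\,\langle\nu_j(t)\nu_l(t')\rangle\rho_l(t').
\end{equation}
Hence the projection of $A\Psi$ onto the third subspace is $\sum_l\int dt\,\rho_l\nu_l\Psi$.
Its squared norm is $\int\tilde{\bm\rho}^\dagger\Sigma\tilde{\bm\rho}\,d\omega/2\pi$, where $\tilde f(\omega)=\int_0^\tau f(t)e^{i\omega t}dt$.
In the same way, the second subspace contributes $S_{\rm th}\int|\chi|^2dt$.
For $A^\dagger\Psi$ the coefficients are conjugated and both norms are unchanged.

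The fourth subspace describes the lost photons.
Its construction adapts an idea from quantum metrology, in which a phase shift is partly undone by acting on the environment \cite{escher2011,demkowicz2017,zhou2018}.
Let $dB_j$ be the It\^o increment of the vacuum entering loss port $j$, and let $\Lambda_j(t)$ count the photons that have left through that port.
We use three standard facts of input-output theory \cite{gardiner1985,wiseman2010}.
First, $dB_j(t)$ annihilates $\Psi$, commutes with system operators at times up to $t$, and obeys $dB_jdB_l^\dagger=\delta_{jl}dt$.
Second, $\Lambda_j(t)$ commutes with system operators at times from $t$ onward, and hence with $A$.
Third,
\begin{equation}
d\Lambda_j\Psi=(2\kappa_jN_j\,dt+\sqrt{2\kappa_j}\,a_j\,dB_j^\dagger)\Psi .
\end{equation}
For complex functions $h_j(t)$ we define
\begin{equation}
M[h]=\sum_j\int_0^\tau h_j\left(N_j\,dt-\frac{d\Lambda_j}{2\kappa_j}\right).
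\end{equation}
The $N_j$ terms cancel on $\Psi$, which leaves
\begin{equation}
M[h]\Psi=-\sum_j\int_0^\tau\frac{h_j}{\sqrt{2\kappa_j}}\,dB_j^\dagger\,a_j\Psi .
\end{equation}
These vectors span the fourth subspace.
It is orthogonal to the other three, because $dB_j$ annihilates every vector in them.
The It\^o rule and (iv) give
\begin{equation}
\|M[h]\Psi\|^2=\sum_j\int\frac{|h_j|^2\langle N_j\rangle}{2\kappa_j}dt\le\sum_j\int\frac{|h_j|^2}{4s_j}dt .
\label{norm}
\end{equation}
The state of the light enters only through $\langle N_j\rangle$.
This is why nonclassical light cannot evade the bound.

Since $A$ commutes with the counts and $M[h]^\dagger=M[h^*]$, Eq.~(\ref{kubo}) gives
\begin{equation}
i\sum_j\int h_j\rho_j\,dt=\langle A^\dagger\Psi|M[h]\Psi\rangle-\langle M[h^*]\Psi|A\Psi\rangle .
\label{comm}
\end{equation}
Let $\alpha_\pm$ be the norms of the projections of $A^\dagger\Psi$ and $A\Psi$ onto the fourth subspace.
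We choose $h_j=s_j\rho_j^*$ and put $W=\sum_js_j\int|\rho_j|^2dt$.
Equations~(\ref{norm}) and (\ref{comm}) and the Cauchy-Schwarz inequality yield $W\le(\alpha_++\alpha_-)\sqrt W/2$, so that
\begin{equation}
\frac{\alpha_+^2+\alpha_-^2}{2}\ge\frac{(\alpha_++\alpha_-)^2}{4}\ge W .
\end{equation}
By Parseval's theorem, the third and fourth subspaces together contribute at least $\int\tilde{\bm\rho}^\dagger C\tilde{\bm\rho}\,d\omega/2\pi$.
At each frequency, the sum rule (\ref{sumrule}) and the Cauchy-Schwarz inequality give
\begin{equation}
|\tilde r|^2=|\bm G^{\sf T}\tilde{\bm\rho}|^2\le(\bm G^{\sf T}C^{-1}\bm G)\,(\tilde{\bm\rho}^\dagger C\tilde{\bm\rho}).
\end{equation}
Adding the four contributions, we arrive at
\begin{eqnarray}
\frac{\langle A^\dagger A+AA^\dagger\rangle}{2}&\ge&V_0+S_{\rm th}\int_0^\tau|\chi|^2dt\nonumber\\
&&+\int\frac{d\omega}{2\pi}S_0(\omega)|\tilde r(\omega)|^2 .
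\label{general}
\end{eqnarray}
This is an inequality of the fluctuation-response type (cf.~\cite{dechant2020,gu2026}).
Its last two terms depend on the controller only through the mechanical response $\chi$.
We have not linearized the dynamics or assumed a stationary state, so it also covers damped, delayed and modulated traps.

{\it Thermal decoherence rate.}---
We apply Eq.~(\ref{general}) to rethermalization.
Let $x_{\rm zpf}^2=\hbar/(2m\omega_{\rm eff})$, $b=x/(2x_{\rm zpf})+ix_{\rm zpf}p/\hbar$ and $n=b^\dagger b$.
The mirror starts in a thermal state $\sigma$ with $n_0\ge0$ phonons, uncorrelated with the rest of the system, and we take $A=b(\tau)$.

Put $\mu=\langle[A,b^\dagger(0)]\rangle$.
The identity $(n_0+1)\sigma b^\dagger=n_0b^\dagger\sigma$ implies $\langle Ab^\dagger(0)\rangle=(n_0+1)\mu$ and $\langle b^\dagger(0)A\rangle=n_0\mu$.
Projecting $A^\dagger\Psi$ on $b^\dagger(0)\Psi$ and $A\Psi$ on $b(0)\Psi$ then gives
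\begin{equation}
V_0\ge(n_0+\tfrac12)|\mu|^2,\quad
\mu=-\frac{i\hbar\chi(0)}{2x_{\rm zpf}}-mx_{\rm zpf}\dot\chi(0),
\label{V0}
\end{equation}
where the second relation follows from $p=m\dot x$.

By a trap of frequency $\omega_{\rm eff}$ we mean one in which the mean response to a weak impulse is a harmonic oscillation:
\begin{equation}
\chi(t)=\frac{ix_{\rm zpf}}{\hbar}e^{-i\omega_{\rm eff}(\tau-t)} .
\label{harmonic}
\end{equation}
Then $|\mu|=1$ and $r=-k\chi$ with $k=m(\omega_{\rm eff}^2-\omega_1^2)$.
Equation~(\ref{general}) becomes
\begin{equation}
\frac{\langle n(\tau)\rangle-n_0}{\tau}\ge\frac{S_{\rm th}+k^2\bar S_0}{2\hbar m\omega_{\rm eff}} .
\label{rate}
\end{equation}
Here $\bar S_0$ is the average of the even function $S_0(\omega)$ with the normalized weight $(\tau/2\pi)\,{\rm sinc}^2[(\omega-\omega_{\rm eff})\tau/2]$.
It equals $S_0$ for white noise, and in general it tends to $S_0(\omega_{\rm eff})$ as $\tau$ grows.
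This proves Eq.~(\ref{main}).

Note that a real trap needs time to react, and follows Eq.~(\ref{harmonic}) only approximately.
This opens no loophole.
Integration by parts expresses $\tilde r(\omega)$ through $\tilde\chi(\omega)$ and the end values of $\chi$ and $\dot\chi$, and the last integrand in Eq.~(\ref{general}) is nonnegative.
By Fatou's lemma, Eq.~(\ref{rate}) is recovered whenever $\chi$ and $\dot\chi$ approach their harmonic forms uniformly.

One might hope to concentrate the heating in rare large kicks and preserve the coherence otherwise.
This is also excluded, if a weak impulse simply displaces the final state along the harmonic trajectory.
For any Hermitian $A$ we then have
\begin{equation}
\chi(t)=\frac{i}{\hbar}\left\langle\left[A,\;x\cos\theta-\frac{p\sin\theta}{m\omega_{\rm eff}}\right]\right\rangle ,
\end{equation}
with $\theta=\omega_{\rm eff}(\tau-t)$ and all operators taken at $\tau$.
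Again $r=-k\chi$.
After a whole number of half periods, $\int\chi^2dt\ge\tau|\langle[A,x]\rangle|^2/(2\hbar^2)$.
For white noise, Eq.~(\ref{general}) applied to $A-\langle A\rangle$ thus gives
\begin{equation}
\ell^2\equiv\sup_A\frac{|\langle[A,x]\rangle|^2}{4\,{\rm Var}A}\le\frac{x_{\rm zpf}^2}{2\Gamma_{\rm min}\tau}.
\label{coherence}
\end{equation}
Here $4\ell^2$ is the quantum Fisher information for the generator $x$ \cite{braunstein1994}, and $\ell$ is a coherence length that equals the position spread of a pure state.
Whatever the initial state, $\ell$ is below $x_{\rm zpf}$ at all such times later than $1/(2\Gamma_{\rm min})$.

{\it Optimal traps.}---
Suppose that $\Sigma(\omega_{\rm eff})$ is real, as it is when the noise reaches the modes without relative delay, and that all $G_j\ne0$.
The weights $\bm w=S_0C^{-1}\bm G$, evaluated at $\omega_{\rm eff}$, are then real and satisfy $\bm G^{\sf T}\bm w=1$ and $\bm w^{\sf T}C\bm w=S_0$.
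We fill each mode with $\bar N_j$ photons of coherent light, through a coupler whose decay rate is negligible compared with $\kappa_j$, at the detuning
\begin{equation}
\Delta_j=\frac{2\hbar G_j\bar N_j}{k\,w_j}.
\label{detuning}
\end{equation}
A mode with $w_j=0$ is left empty, and the static force is absorbed in the origin of $x$.
The linearized fields obey
\begin{eqnarray}
\delta\dot a_j&=&(i\Delta_j-\kappa_j)\delta a_j-i\bar N_j^{1/2}(G_jx+\nu_j)\nonumber\\
&&-\sqrt{2\kappa_j}\,dB_j/dt .
\end{eqnarray}
Solving for the force $-\hbar\sum_jG_j\bar N_j^{1/2}(\delta a_j+\delta a_j^\dagger)$, we obtain
\begin{eqnarray}
\delta F(\omega)&=&-\sum_j\frac{k\,w_j\,(G_jx+\nu_j+\xi_j)}{1+(\kappa_j-i\omega)^2/\Delta_j^2},\nonumber\\
S_{\xi_j}(\omega)&=&s_j\left(1+\frac{\kappa_j^2+\omega^2}{\Delta_j^2}\right),
\label{force}
\end{eqnarray}
where the $\xi_j$ are independent vacuum noises with symmetrized spectra $S_{\xi_j}$.
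Let $\eta=\max_j(\kappa_j^2+\omega_{\rm eff}^2)/\Delta_j^2$.
At fixed $C$ and $\bm G$, the rigidity is $k[1+O(\eta)]$ and the force noise is $k^2S_0[1+O(\eta)]$.
A linear oscillator heats at $x_{\rm zpf}^2/\hbar^2$ times its force noise \cite{clerk2010}.
The damping or antidamping rate due to each mode is smaller than its vacuum heating rate by $4\omega_{\rm eff}/|\Delta_j|$.
This trap therefore attains Eq.~(\ref{main}) as $\eta\to0$.

When the laser is the only source of classical noise, Eq.~(\ref{S0}) reads
\begin{equation}
\frac1{S_0}=\sum_j\frac{G_j^2}{s_j}-\frac{\left(\sum_jG_j/s_j\right)^2}{1/S_{\dot\phi}+\sum_j1/s_j}.
\label{laser}
\end{equation}
Following Ref.~\cite{matsumoto2016}, we count the oscillations per added phonon, $n_{\rm osc}=\omega_{\rm eff}/(2\pi\,d\langle n\rangle/dt)$.
For $\omega_{\rm eff}\gg\omega_1$,
\begin{equation}
\frac1{n_{\rm osc}}\ge\frac{\pi}{\hbar}\left(\frac{S_{\rm th}}{k}+kS_0\right).
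\label{nosc}
\end{equation}
If all modes share the same $G$ and $\kappa$ and hold $\bar N$ photons in total, $n_{\rm osc}>1$ requires
\begin{equation}
S_{\dot\phi}(\omega_{\rm eff})+\frac{\kappa}{2\bar N}<\frac{2g_0^2}{\pi\omega_{\rm eff}},\qquad g_0=Gx_{\rm zpf}.
\label{single}
\end{equation}
Up to a numerical factor, this is the condition of Ref.~\cite{matsumoto2016}, now with a loss term and proved for every controller.
If two couplings differ, however, Eq.~(\ref{laser}) remains positive as $S_{\dot\phi}\to\infty$, and the condition on the laser disappears.

The loss term remains.
A cavity with round-trip length $L_j$, round-trip loss $\epsilon$ and circulating power $P_j$ has, at normal incidence, $|G_j|=2\omega_{\rm laser}/L_j$, $\kappa_j=c\epsilon/(2L_j)$ and $\bar N_j=P_jL_j/(\hbar\omega_{\rm laser}c)$.
Since $\Sigma\ge0$,
\begin{equation}
S_0\ge S_{\rm loss}=\frac{\hbar c^2\epsilon}{16\,\omega_{\rm laser}P},\qquad P=\sum_jP_j .
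\label{loss}
\end{equation}
For two cavities and $S_{\dot\phi}\to\infty$, Eq.~(\ref{laser}) gives $S_0=(s_1+s_2)/(G_1-G_2)^2$.
At fixed $P$ this is smallest for $P_j\propto|G_j|$, where
\begin{equation}
S_0=S_{\rm loss}\left(\frac{|G_1|+|G_2|}{G_1-G_2}\right)^2 .
\end{equation}
Immunity to frequency noise thus costs nothing if the cavities push on opposite faces of the mirror, whatever their lengths.
It is also possible with only one face.
There Eq.~(\ref{detuning}) prescribes a double optical spring \cite{corbitt2007-1} with the blue beam in a short cavity and the red beam in a long one.
The cost is a factor $(L_2+L_1)^2/(L_2-L_1)^2$, and no controller does better with these cavities.

Equation~(\ref{detuning}) calls for a large input power with little intensity noise.
The symmetric case $G_1=-G_2=G$ avoids both demands.
Couple the two modes, and drive $a_+=(a_1+a_2)/\sqrt2$ on resonance through a port that does not couple to $a_-=(a_1-a_2)/\sqrt2$.
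The interaction is $\hbar Gx(a_+^\dagger a_-+a_-^\dagger a_+)$, so the linearized force involves only the empty mode $a_-$.
If that mode lies $\Delta=2\hbar G^2\bar N/k$ below the laser, Eq.~(\ref{force}) holds with a single term, $w=1/G$, and no laser noise.
The force noise is $k^2S_{\rm loss}[1+O(\eta)]$, and at critical coupling the input power is only $\epsilon P$.
This is essentially the coupled-cavity trap of Refs.~\cite{ma2014,page2016}, which Eq.~(\ref{main}) shows to be optimal.
As a further check, the residual noise of the feedback scheme of Ref.~\cite{korth2013}, for ideal detection and slow motion, equals our bound times $1+\kappa_{\rm tot}^2/\Delta^2$, where $\kappa_{\rm tot}$ is the full cavity decay rate.

Minimizing Eq.~(\ref{nosc}) over $k$ with $S_0=S_{\rm loss}$, we find the limit of optical dilution for viscous damping:
\begin{equation}
n_{\rm osc}\le\frac1\pi\sqrt{\frac{2\hbar\omega_{\rm laser}P}{\epsilon\,mc^2\,\gamma_1k_{\rm B}T}} .
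\label{ultimate}
\end{equation}
The symmetric trap attains it when $\eta\ll1$.

{\it Parameters.}---
We take the target values of Ref.~\cite{matsumoto2016}: $m=5$ mg, $\omega_1/(2\pi)=1$ Hz, $\omega_1/\gamma_1=5\times10^7$, $\omega_{\rm laser}/(2\pi)=300$ THz and $L=5$ cm.
At $T=300$ K and $\omega_{\rm eff}/(2\pi)=1$ kHz, the thermal term in Eq.~(\ref{nosc}) is 0.79.
In a single cavity, the free-running laser of that work (10 ${\rm Hz/\sqrt{Hz}}$, one-sided) adds $2\times10^6$.
The proposed stabilization to 4 ${\rm mHz/\sqrt{Hz}}$ lowers this to 0.33 in our normalization (0.1 is quoted there).

Stabilization alone is not sufficient.
The reported finesse, coupling ratio and input power correspond to $\epsilon\simeq2.6\times10^{-3}$ and at most $P\simeq11$ W.
The oblique incidence divides Eq.~(\ref{loss}) by $\cos^2\beta\simeq0.61$.
Loss then adds 0.7 at 1 kHz.
With this loss and power, $n_{\rm osc}\lesssim0.7$ at every trap frequency, even with the target suspension, a perfect laser and ideal quantum control.

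For the symmetric trap with $P=10$ W and an assumed loss of $\epsilon=2\times10^{-5}$, we instead obtain
\begin{equation}
\frac1{n_{\rm osc}}\simeq0.79\left(\frac{1\ {\rm kHz}}{\omega_{\rm eff}/2\pi}\right)^2+0.0037\left(\frac{\omega_{\rm eff}/2\pi}{1\ {\rm kHz}}\right)^2 .
\end{equation}
At 1 kHz this needs $\Delta/(2\pi)=8.1$ MHz and 0.2 mW of input light, and $\eta\simeq1.4\times10^{-6}$.
The trap-induced term is about 90 times smaller than that of the stabilized single cavity, and $n_{\rm osc}$ reaches 9 at 3.8 kHz.
These figures are for an ideal balance and omit coating noise.
An imbalance $w_1+w_2=\delta/G$ restores a fraction $\delta^2$ of the frequency-noise term.
Coating noise adds to $S_0$, and $n_{\rm osc}>1$ at 1 kHz requires it to be below $6\times10^{-19}\ {\rm m/\sqrt{Hz}}$ (one-sided).

{\it Conclusion.}---
We have found the minimum decoherence rate of a mirror trapped by lossy cavity modes.
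The bound holds for arbitrary states of light and arbitrary control within the model of Eq.~(\ref{H}), and far-detuned passive traps with coherent light attain it.
Laser frequency noise is an unavoidable limit only when all modes couple equally to the mirror.
The limit common to all traps is the round-trip loss divided by the circulating power.
Once a trap reaches Eq.~(\ref{ultimate}), further progress must come from better optics, higher power or a better suspension, since neither squeezing nor feedback can improve it.

\begin{thebibliography}{99}
\bibitem{comment} For white $\Sigma$, Eq.~(\ref{rate}) also holds with $\bar N_j$ equal to the time-averaged photon number, so pulsing the light does not help.
Put $R_j=\tau^{-1}\int\rho_je^{-i\omega_{\rm eff}t}dt$ and choose $h_j=s_jR_j^*e^{-i\omega_{\rm eff}t}$.
Because $|h_j|$ is constant, Eq.~(\ref{norm}) needs only the time average of $\langle N_j\rangle$, and the fourth subspace contributes at least $\tau\sum_js_j|R_j|^2$.
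By convexity, the third contributes at least $\tau\bm R^\dagger\Sigma\bm R$.
Their sum is at least $\tau S_0|\bm G^{\sf T}\bm R|^2=\tau S_0k^2x_{\rm zpf}^2/\hbar^2$.
\end{thebibliography}

\end{document}
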